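\documentclass[a4paper,twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\la{\langle}
\def\ra{\rangle}
\def\E{{\cal E}}
\def\A{{\cal A}}
\def\J{{\cal J}}
\def\ii{{\rm i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Matching the Spectra of Classical and Quantum Stochastic Processes in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every stochastic matrix on $n$ states with spectral gap $\gamma$ has the same nonzero spectrum as a quantum channel of dimension $O(\sqrt n/\gamma^3)$. The order $\sqrt n$ is optimal. This follows from a characterization of the nonzero spectra of primitive channels: apart from a dominant eigenvalue one, the only requirement is that the moments be nonnegative. We also show that the dimension needed for such a spectrum cannot be bounded without the gap, and that preserving the spectra of products of different processes requires dimension at least $n-4$.
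\end{abstract}
\maketitle

A memoryless classical process on $n$ states is specified by a stochastic matrix $Q$, whose columns are probability vectors. Its quantum analogue on $d$ levels is a channel $\E$, a completely positive and trace-preserving map on $d\times d$ matrices. In both cases the nonzero eigenvalues give the relaxation rates and the oscillation frequencies of the process. A channel has $d^2$ eigenvalues, so one may hope that about $\sqrt n$ quantum levels can carry the spectrum of $n$ classical states.

Karimipour and Memarzadeh \cite{KM} found a case in which they do. They constructed a linear map from $4\times4$ matrices to qubit maps that preserves spectra and products. It identifies a three-parameter family of doubly stochastic matrices, the normal forms, with the unital qubit channels in normal form. They proposed that $d^2$ classical states should correspond to $d$ quantum levels in general, and left open both higher dimensions and matrices that are not doubly stochastic.

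Does the quadratic saving survive for a general process of any size? Which spectra can a channel have? How much of the composition law can be kept? We say that a list $\Lambda=(1,\lambda_2,\dots,\lambda_N)$ has \emph{gap} $\gamma\in(0,1)$ if $|\lambda_j|\le1-\gamma$ for $j\ge2$, and we call $\mu_k=1+\sum_{j\ge2}\lambda_j^k$ its \emph{moments}. Eigenvalues are always counted with algebraic multiplicity. With $C$ an absolute constant, we prove the following.\\

a) Every $n\times n$ stochastic matrix with gap $\gamma$ has the same nonzero spectrum as a channel of dimension $d\le C\sqrt n/\gamma^3$. For a fixed gap this is optimal up to the constant.\\

b) A list of $N$ nonzero numbers is the nonzero spectrum of a primitive channel if and only if it has a gap and all its moments are nonnegative. Dimension $C\sqrt N/\gamma^3$ then suffices.\\

c) The bound in b) must grow at least as a power of $1/\gamma$, even for $N=3$.\\

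d) The correspondence in a) respects the composition of a process with itself. Any correspondence that respects the spectra of products of two different processes needs $d\ge n-4$.\\

The linear map of \cite{KM} has analogues in every dimension, the quasi-probability representations \cite{Wet}, but these do not preserve positivity in general. They do so on special families, such as the Weyl channels \cite{SC}. For a general stochastic matrix we know of no earlier construction that improves on $d=n$, which is obtained by letting $Q$ act on diagonal density matrices.

The closest work to b) is that of Wolf and P\'erez-Garc\'ia \cite{WP}. They combined this diagonal embedding with the theorem of Boyle and Handelman \cite{BH} on nonnegative matrices. This realizes a list under the extra hypothesis that $\mu_j>0$ implies $\mu_{jk}>0$ for all $k$. They showed by example that the hypothesis is not necessary for channels, and left open whether the dimension can be bounded. Laffey's constructive version of the classical theorem \cite{Laffey} gives a bound that diverges as a moment tends to zero. Statements b) and c) remove the extra hypothesis and settle the question of a bound for primitive channels.

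Our proof does not use the Boyle--Handelman theorem. It borrows polynomial matrices from the classical theory \cite{KOR}, a Kraus operator with one distinguished level from \cite{WP2}, and the placing of eigenvalues by feedback from control theory \cite{Wonham}.

We begin with the necessary conditions. We write $\Tr$ for the trace of a linear map on matrices. If $\E$ and ${\cal F}$ have Kraus operators $A_i$ and $B_j$, then
\begin{equation}\label{kraus}
\Tr(\E{\cal F})=\sum_{i,j}|\tr A_iB_j|^2 .
\end{equation}
Taking ${\cal F}=\E^{k-1}$ shows that the moments of a channel are nonnegative. A completely positive map is \emph{primitive} if some power of it sends every nonzero positive semidefinite matrix to a positive definite one. The spectrum of a primitive channel has a gap \cite{SPWC}.

For the converse, fix a list $\Lambda$ of $N$ nonzero numbers with gap $\gamma$ and nonnegative moments, and put
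\[
p(z)=(1-z)\prod_{j\ge2}(1-\lambda_jz)=\exp\Big(-\sum_{k\ge1}\frac{\mu_kz^k}{k}\Big).
\]
This polynomial is real. A map $T$ has nonzero spectrum $\Lambda$ exactly when $\det(1-zT)=p(z)$.

The plan is as follows. Interference within a single Kraus operator reproduces the first moments, about $\sqrt N$ of them. An exponentially small feedback term then corrects all the others at once. This term acts only after a delay, by which time the moments are bounded away from zero. There is then room for a little noise, which restores complete positivity.\\

\textbf{Parameters:} Let $\eta=\eta_0\gamma$, where $\eta_0\le1/16$ is an absolute constant, small enough for the finitely many estimates below. Constants implied by $O(\cdot)$ are absolute and, until the final dimension count, independent of $\eta_0$. Set
\begin{gather*}
h=\lceil\sqrt N\rceil+1,\qquad \ell=\lceil h\eta^{-3/2}\rceil,\qquad L=2\ell,\\
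r=e^{-2\eta},\qquad a=\Big\lceil\frac{\log4N}{8\eta}\Big\rceil,\\
\epsilon=\frac{e^{-8\eta a}}{10a^2},\qquad \tau=1-\epsilon .
\end{gather*}
Then $|\lambda_j|\le e^{-8\eta}$ for $j\ge2$, and $a=O(\sqrt h/\eta)$. Also $\epsilon\le2\eta^2/N$, so $\epsilon\ell=O(\sqrt\eta)$. For small $\eta_0$ we therefore have
\begin{equation}\label{par}
2\le a\le\ell/3,\qquad r^2<\tau,\qquad \tau^{37\ell}\ge\tfrac12 .
\end{equation}

Call a quantity \emph{moderate} if it is at most $\eta^{-O(h)}$. Examples are $N$, $L$ and $1/\epsilon$. Since $\eta\ell\ge h\eta^{-1/2}$, the number $e^{\eta\ell/2}$ exceeds any given moderate bound once $\eta_0$ is small, uniformly in $N$ and $\gamma$.

For a power series $f=\sum f_kz^k$ with scalar or matrix coefficients, let $\|f\|_x=\sum_k\|f_k\|e^{xk}$. This norm is submultiplicative, and
\begin{equation}\label{tail}
\sum_{k\ge\ell}\|f_k\|\le e^{-\eta\ell}\|f\|_\eta .
\end{equation}
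If $f_0=0$ and $\|f_k\|=O(h)\,r^k/k$, then
\begin{equation}\label{exp}
\|e^{\pm f}\|_\eta\le(1-e^{-\eta})^{-O(h)},
\end{equation}
which is moderate.\\

\textbf{Matching the low moments:} The delayed noise will contribute the polynomial
\[
b(z)=1-\tau z-\epsilon z^a=(1-z)\,b_1(z),
\]
where $b_1=1+\epsilon(z+\dots+z^{a-1})$. Write $-\log b=\sum\nu_kz^k/k$. Then $\nu_k=\tau^k$ for $k<a$, and $\sum(\nu_k-1)z^k=-zb_1'/b_1$. Both $\|b_1-1\|_{8\eta}$ and $\|zb_1'\|_{8\eta}$ are at most $1/10$. Hence
\begin{equation}\label{nu}
|\nu_k-1|\le\tfrac19e^{-8\eta k},\qquad |\mu_k-\nu_k|\le Ne^{-8\eta k}.
\end{equation}

\begin{lemma}\label{L1}
There are points $u_1,\dots,u_L$ on the unit circle, pairwise at least $\pi/L$ apart in angle, such that for $1\le k<\ell$
\[
\Big|\tau^{k/2}+r^k\sum_ju_j^k\Big|^2=\mu_k-\nu_k+\tau^k .
\]
\end{lemma}

\begin{proof}
Call the right-hand side $t_k$. For $k<a$ it equals $\mu_k\ge0$. For $a\le k<\ell$ it is at least $\frac12-\frac14$, by (\ref{par}) and (\ref{nu}). So we may define
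\[
s_k=r^{-k}\big(\sqrt{t_k}-\tau^{k/2}\big),
\]
and $|s_k|\le r^{-k}|\mu_k-\nu_k|^{1/2}\le hr^k$. It suffices to arrange $\sum_ju_j^k=s_k$. This is an equal-weight quadrature problem \cite{GP}, which we solve with a para-orthogonal polynomial \cite{JNT}.

Let $f=\exp(-\sum_{k<\ell}s_kz^k/k)$, and let $g$ be its truncation to degrees below $\ell$. By (\ref{exp}), $\|f^{\pm1}\|_\eta$ is moderate. On the closed unit disc, $|f'/f|\le h/(2\eta)$, while $|f-g|$ and $|f'-g'|$ are at most $\ell e^{-\eta\ell}\|f\|_\eta$. Thus $g$ has no zero there, and $|g'/g|\le h/\eta\le L/4$.

The polynomial $\chi(z)=g(z)+z^Lg(1/z)$ has degree $L$ and agrees with $f$ modulo $z^\ell$. Since $g$ is real, at $z=e^{\ii\vartheta}$ we have
\[
\chi=g\,(1+e^{\ii\Theta}),\qquad \Theta=L\vartheta-2\arg g(e^{\ii\vartheta}).
\]
The phase $\Theta$ increases by $2\pi L$ around the circle, and $L/2\le\Theta'\le3L/2$. So $\chi$ has $L$ zeros on the circle, at least $\pi/L$ apart. Write $\chi=\prod_j(1-u_jz)$ and compare $\log\chi$ with $\log f$.
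\end{proof}

Put $\alpha_0=\sqrt\tau$ and $\alpha_j=ru_j$ for $1\le j\le L$, and define the polynomial
\[
D(z)=\frac{b(z)}{1-\tau z}\prod_{i,j=0}^L(1-\alpha_i\bar\alpha_jz).
\]
Taking logarithms, Lemma \ref{L1} says that
\begin{equation}\label{Dp}
D\equiv p\pmod{z^\ell}.
\end{equation}

\textbf{Correcting the higher moments:} We first spread the factors of $D$ along the diagonal of a matrix. For each $i$ with $0\le i<L$, split $\{i+1,\dots,L\}$ into at most $L/h+1$ sets $S$ of at most $h$ elements, and let
\[
P_{iS}(z)=\prod_{j\in S}(1-\alpha_i\bar\alpha_jz).
\]
Identifying $\mathbb C$ with $\mathbb R^2$, we regard each coefficient of $P_{iS}$ as a real $2\times2$ matrix. The determinant of the resulting block is the product of $P_{iS}$ and the polynomial with conjugate coefficients.

Let $P(z)$ be the real block diagonal matrix made of one block $(1-r^2z)b(z)$, then $L-1$ blocks $1-r^2z$, and then the blocks $P_{iS}$. We have $\det P=D$ and $\deg P\le\ell$. The size $q$ of $P$ is even, and
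\[
L\le q=O(L^2/h)=O(h\eta^{-3}).
\]
Put $\hat P=P\oplus I_q$.

\begin{lemma}\label{L2}
There is a real $2q\times2q$ polynomial matrix $G$ of degree at most $37\ell$ such that $\det G=p$, $G\equiv\hat P\pmod{z^\ell}$, and $\|G-\hat P\|_\eta$ is moderate.
\end{lemma}

\begin{proof}
Taking logarithms block by block gives
\[
P=\diag(1-z,1,\dots,1)\,e^{F},\qquad \|F_k\|\le hr^k/k .
\]
For the first block the estimate uses (\ref{nu}). In particular $\|P\|_\eta$ is moderate.

Since $qh\ge N$, we can write $p=(1-z)p_1\cdots p_q$, where each $p_s$ is a product of at most $h$ real linear or quadratic factors with constant term one. The series $f_s=F_{ss}-\log p_s$ have coefficients $|f_{s,k}|\le3hr^k/k$. Their sum is $\log(D/p)$, which vanishes modulo $z^\ell$ by (\ref{Dp}).

We now move these discrepancies between the diagonal entries. There is an absolute $\beta>0$ such that, for every even $q\ge4$, some cubic graph on $\{1,\dots,q\}$ has at least $\beta|V|$ edges leaving each set $V$ of at most $q/2$ vertices \cite{Bol}. Orient its edges arbitrarily.

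By the max-flow min-cut theorem in Gale's form \cite{Gale}, a vertex function with total sum zero is the net outflow of a real edge function bounded by $c$ in modulus, provided that its sum over each set is at most $c$ times the number of edges leaving the set. We apply this to $s\mapsto f_{s,k}$ for each $k<\ell$, passing to the complement for sets larger than $q/2$. It gives polynomials $\varphi_e$ with $|\varphi_{e,k}|\le3hr^k/(\beta k)$ and
\[
f_s\equiv\sum_{e\text{ out of }s}\varphi_e-\sum_{e\text{ into }s}\varphi_e\pmod{z^\ell}.
\]

Each edge meets at most four others, so the edges split into five matchings. For the $c$-th matching, let $X_c$ be diagonal, with $e^{\varphi_e}$ at the tail of each of its edges $e$ and $1$ elsewhere. Let $Y_c$ be the permutation matrix that exchanges the ends of these edges. Then $X_cY_cX_c^{-1}Y_c$ is diagonal, with $e^{\varphi_e}$ at the tail of $e$ and $e^{-\varphi_e}$ at its head.

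Next let $F^{\rm o}$ be the off-diagonal part of $F$. It commutes with the diagonal part, which is scalar on each block. Put $X_6=e^{F^{\rm o}/2}$, and let $Y_6$ be $\diag(1,-1)$ on each $2\times2$ block and $1$ elsewhere. Since $Y_6F^{\rm o}Y_6=-F^{\rm o}$, we have $X_6Y_6X_6^{-1}Y_6=e^{F^{\rm o}}$. With $G_0=\diag((1-z)p_1,p_2,\dots,p_q)$ we conclude that
\begin{equation}\label{six}
P\equiv G_0\prod_{c=1}^6X_cY_cX_c^{-1}Y_c\pmod{z^\ell}.
\end{equation}
By (\ref{exp}), $G_0$ and all $X_c^{\pm1}$ have moderate norm.

It remains to replace these commutators by polynomial matrices of determinant exactly one. We use Whitehead's identity \cite{Milnor}. The matrix
\[
\Omega(X,X')=
\begin{pmatrix}I&X\\0&I\end{pmatrix}\!
\begin{pmatrix}I&0\\-X'&I\end{pmatrix}\!
\begin{pmatrix}I&X\\0&I\end{pmatrix}\!
\begin{pmatrix}0&-I\\I&0\end{pmatrix}
\]
always has determinant one, and it equals $X\oplus X^{-1}$ when $X'=X^{-1}$. Let $X_c^\pm$ be the truncations of $X_c^{\pm1}$ to degrees below $\ell$, let $\hat Y_c=Y_c\oplus I$, and set
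\[
G=(G_0\oplus I)\prod_{c=1}^6\Omega(X_c^+,X_c^-)\,\hat Y_c\,\Omega(X_c^-,X_c^+)\,\hat Y_c .
\]
The $c$-th factor has determinant one and is congruent to $X_cY_cX_c^{-1}Y_c\oplus I$. So $\det G=p$, and $G\equiv\hat P$ by (\ref{six}). The degree is at most $36\ell+2h+1\le37\ell$. The norm is moderate, because $G$ is a product of a fixed number of factors of moderate norm.
\end{proof}

\textbf{The correction as feedback:} Let $M=3q+37\ell+1$. Let ${\cal H}_0$ have the orthonormal basis $|0\ra,\dots,|L\ra,|e_1\ra,\dots,|e_M\ra$, and call its dimension $d_0$. Define
\begin{align*}
K&=\sum_{j=0}^L\alpha_j|j\ra\la j|+\sqrt\tau\sum_{j<M}|e_{j+1}\ra\la e_j|,\\
T_0(X)&=KXK^\dagger+\la0|X|0\ra\,(\tau I-KK^\dagger),\\
\J(X)&=\tr(X)\,I/d_0 .
\end{align*}
Since $KK^\dagger\le\tau I$, the map $T_0$ is completely positive, and $T_0(I)=\tau I$. The shift on the $M$ levels $|e_j\ra$ moves each diagonal of $X$ separately. It therefore provides of order $M$ delay lines, each of length of order $M$.

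We regard these maps as real operators on the Hermitian matrices, with the Hilbert--Schmidt norm. This does not change their determinants. Put
\[
\A(z)=1-zT_0-\epsilon z^a\J .
\]
The maps $T_0$ and $X\mapsto KXK^\dagger$ both multiply $\la0|X|0\ra$ by $\tau$, and they agree where this entry vanishes. So the nonzero eigenvalues of $T_0$ are the numbers $\alpha_i\bar\alpha_j$. Moreover $\A(I)=b(z)I$, and $\A$ agrees with $1-zT_0$ modulo multiples of $I$. Hence $\det\A=D$.

\begin{lemma}\label{L3}
There is a real-linear map $\Delta$ on the Hermitian matrices, of rank at most $4q$ and norm less than $\epsilon/d_0^4$, such that $\det(\A-z^a\Delta)=p$.
\end{lemma}

\begin{proof}
The delay lines are described, for $1\le s\le3q$ and $0\le k\le37\ell$, by
\begin{align*}
y_s&=|e_{s+1}\ra\la e_1|+|e_1\ra\la e_{s+1}|,\\
\psi_{s,k}(X)&=\tau^{-k}\,{\rm Re}\,\la e_{s+k+1}|X|e_{k+1}\ra .
\end{align*}
They satisfy $\psi_{s,k}(\A^{-1}y_{s'})=\delta_{ss'}z^k$, and $\|\psi_{s,k}\|\le2$ by (\ref{par}).

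We next choose Hermitian matrices $x_s$ and real functionals $\phi_s$, for $1\le s\le2q$, all of moderate norm, such that
\begin{equation}\label{transfer}
\big[\phi_s(\A^{-1}x_{s'})\big]_{s,s'}=Z\hat P^{-1},
\end{equation}
where $Z=\diag(z^a,1,\dots,1)$. We do this for each block of $\hat P$ in turn.

(i) For the first block, take $x_1=\sum_{j=1}^L|j\ra\la j|$ and $\phi_1(X)=d_0\la0|X|0\ra/(\epsilon L)$. As $T_0x_1=r^2x_1$,
\[
\A^{-1}x_1=\frac{x_1}{1-r^2z}+\frac{\epsilon Lz^a}{d_0(1-r^2z)b(z)}\,I .
\]
Applying $\phi_1$ gives $z^a/P_{11}$.

(ii) For the blocks $1-r^2z$, take an orthonormal basis of the traceless real diagonal matrices on the span of $|1\ra,\dots,|L\ra$, together with the inner products against them. On these matrices $\A$ acts as $1-r^2z$.

(iii) For a block $P_{iS}$, take the two matrices
\[
\sum_{j\in S}\big(\zeta|i\ra\la j|+\bar\zeta|j\ra\la i|\big),\qquad\zeta=1,\ \ii .
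\]
As functionals take the real and imaginary parts of $\sum_{j\in S}w_j\la i|X|j\ra$, where
\[
w_j=\prod_{j'\in S\setminus\{j\}}\frac{\bar u_j}{\bar u_j-\bar u_{j'}} .
\]
On these matrices $T_0$ multiplies $\la i|X|j\ra$ by $\alpha_i\bar\alpha_j$, and $\J$ vanishes. The partial fraction expansion $\sum_jw_j/(1-\alpha_i\bar\alpha_jz)=1/P_{iS}$ then gives the required block.

To bound $w_j$, let $k=|S|-1$, and suppose that $k_1$ of the other points lie on one side of $u_j$ and $k_2$ on the other. The $t$-th point on either side is at distance at least $2t/L$ from $u_j$. Therefore
\[
|w_j|\le\frac{(L/2)^k}{k_1!\,k_2!}\le\frac{L^k}{k!}\le\Big(\frac{eL}{h}\Big)^h ,
\]
which is moderate.

(iv) For the block $I_q$, take $x_{q+s}=y_{2q+s}$ and $\phi_{q+s}=\psi_{2q+s,0}$.

The entries of (\ref{transfer}) between different blocks vanish. Indeed, different blocks involve disjoint sets of matrix entries, except in (i) and (ii). There the traceless matrices are orthogonal to $x_1$, $I$ and $|0\ra\la0|$. For the same reason, when $s,s'\le2q$,
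\[
\phi_s(\A^{-1}y_{s'})=0,\qquad\psi_{s,k}(\A^{-1}x_{s'})=0 .
\]

Now let $W=z^{-2a}(\hat P-G)Z^{-1}$. Since $\ell\ge3a$, Lemma \ref{L2} shows that $W$ is a polynomial matrix of degree at most $37\ell$. By (\ref{tail}), the sum of the moduli of the coefficients of each entry is at most $e^{-\eta\ell}$ times a moderate quantity. With $\kappa=e^{-\eta\ell/2}$, define
\begin{align*}
\xi_s&=\kappa^{-1}\sum_{s'\le2q}\sum_k(W_k)_{ss'}\,\psi_{s',k},\\
\Delta(X)&=\sum_{s\le2q}\big(\xi_s(X)\,x_s+\kappa\,\phi_s(X)\,y_s\big).
\end{align*}
The rank of $\Delta$ is at most $4q$. Its norm is at most $e^{-\eta\ell/2}$ times a moderate quantity, and so is less than $\epsilon/d_0^4$. Finally, Sylvester's determinant identity and $\det\A=\det\hat P$ give
\begin{align*}
\det(\A-z^a\Delta)
&=\det\hat P\,\det\begin{pmatrix}I&-z^a\kappa^{-1}W\\-z^a\kappa Z\hat P^{-1}&I\end{pmatrix}\\
&=\det(\hat P-z^{2a}WZ)=\det G=p .\qedhere
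\end{align*}
\end{proof}

\textbf{Restoring complete positivity:} The map $\Delta$ need not be positive, but it is dominated by the noise $\epsilon\J$. Because its rank is small, the delay $z^a$ costs few extra levels.

\begin{theorem}\label{T1}
A list of $N$ nonzero complex numbers is the nonzero spectrum of a primitive quantum channel if and only if it has a gap and $\mu_k\ge0$ for all $k\ge1$. If it has gap $\gamma$, the channel can be chosen in dimension
\[
d\le C\sqrt N/\gamma^3,
\]
where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
Necessity was shown above. For sufficiency, let $m=\lceil\sqrt{4q+1}\,\rceil\le d_0$. The traceless Hermitian $m\times m$ matrices form a space of dimension at least $4q$. A singular value decomposition therefore gives $\Delta=\Delta_2\Delta_1$, where $\Delta_1$ maps into this space, $\Delta_2(I_m)=0$, and both factors have norm less than $\sqrt\epsilon/d_0^2$. Define
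\begin{align*}
\Gamma_1(X)&=\sqrt\epsilon\,\tr(X)\,I_m/m+\Delta_1(X),\\
\Gamma_2(Y)&=\sqrt\epsilon\,\tr(Y)\,I/d_0+\Delta_2(Y),
\end{align*}
and extend them complex-linearly. Then $\Gamma_2\Gamma_1=\epsilon\J+\Delta$.

In each $\Gamma_i$, the Choi matrix of the first term is at least $\sqrt\epsilon/d_0$ times the identity. The Choi matrix of $\Delta_i$ is Hermitian and has the same Frobenius norm as $\Delta_i$. This norm is at most $m\|\Delta_i\|<\sqrt\epsilon/d_0$. So both $\Gamma_i$ have positive definite Choi matrices. They are thus completely positive \cite{Choi}, and they send nonzero positive semidefinite matrices to positive definite ones.

Consider the direct sum of ${\cal H}_0$ and $a-1$ copies of $\mathbb C^m$. Let $T$ erase the off-diagonal blocks of a matrix and send its diagonal blocks $(X_0,\dots,X_{a-1})$ to
\[
(T_0X_0+\Gamma_2X_{a-1},\ \Gamma_1X_0,\ X_1,\ \dots,\ X_{a-2}).
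\]
This map is completely positive. Eliminating the last $a-1$ blocks and using Lemma \ref{L3}, we find
\[
\det(1-zT)=\det(1-zT_0-z^a\Gamma_2\Gamma_1)=p(z).
\]

Start from any nonzero $X\ge0$. Within $a$ steps the block on ${\cal H}_0$ becomes positive definite. It stays so, because $T_0(I)=\tau I$. After $a-1$ further steps every block is positive definite. Hence $T$ is primitive.

The spectral radius of $T$ is one. By the Perron--Frobenius theorem for positive maps \cite{EH}, there is a $V>0$ with $T^*(V^2)=V^2$. Then
\[
\E(\rho)=V\,T(V^{-1}\rho V^{-1})\,V
\]
is a primitive channel similar to $T$. Its dimension is
\[
d_0+(a-1)m=O(h\eta^{-3})+O(h\eta^{-5/2}),
\]
which is $O(\sqrt N/\gamma^3)$ now that $\eta_0$ is fixed.
\end{proof}

\begin{corollary}\label{C1}
Let $Q$ be an $n\times n$ stochastic matrix with gap $\gamma$. There is a primitive channel $\E$ of dimension $d\le C\sqrt n/\gamma^3$ such that $Q^k$ and $\E^k$ have the same nonzero spectrum for every $k\ge1$. If the nonzero eigenvalues of $Q$ are simple, there are also Hermitian matrices $A_j$ and $B_i$ such that, for all $k\ge\max(n,d^2)$,
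\begin{equation}\label{link}
\E^k(\rho)=\sum_{i,j}(Q^k)_{ij}\tr(\rho A_j)\,B_i .
\end{equation}
\end{corollary}

\begin{proof}
The moments $\tr Q^k$ are nonnegative, so Theorem \ref{T1} applies. For the second claim, split $\mathbb R^n$ and the space of Hermitian matrices into the generalized kernels of $Q$ and $\E$ and their invariant complements. On the complements the two maps have the same simple eigenvalues, so a real isomorphism $\iota$ intertwines them. Let $B_i$ be the image under $\iota$ of the projection of the $i$-th basis vector. Let $\tr(\rho A_j)$ be the $j$-th coordinate of $\iota^{-1}$ applied to the projection of $\rho$. For $k\ge\max(n,d^2)$ the generalized kernels are annihilated, and (\ref{link}) follows.
\end{proof}

Equation (\ref{link}) has the form of the map in \cite{KM}. The order $\sqrt n$ cannot be lowered, since an invertible $Q$ forces $d^2\ge n$. Nor can one always have $d=\sqrt n$. The equal mixture of a four-cycle and the uniform stochastic matrix has spectrum $(1,-\frac12,\pm\frac\ii2)$, which no qubit channel has, by Theorem 1 of \cite{WP}.

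For an example in the opposite direction, take
\[
\Lambda=\big(1,\ \pm\ii\sqrt{(1-\delta)/2}\,\big),\qquad0\le\delta<1 .
\]
These lists have gap $1/4$ and nonnegative moments, with $\mu_1=1$ and $\mu_2=\delta$. Theorem \ref{T1} realizes all of them in bounded dimension. A nonnegative $n\times n$ matrix obeys $\mu_1^2\le n\mu_2$ \cite{LL}. So a classical process needs at least $1/\delta$ states, and for $\delta=0$ there is none.\\

\textbf{Limits of the correspondence:} We first show that the gap has to enter the bound of Theorem \ref{T1}.

\begin{theorem}\label{T2}
There are a constant $c>0$ and lists of three nonzero numbers, with nonnegative moments and arbitrarily small gap $\gamma$, such that every primitive channel realizing them has $d\ge c\gamma^{-1/4}$.
\end{theorem}

\begin{proof}
The function $f(t)=1+2e^{-t}\cos\omega t$ is positive for $t>\log2$. Its minimum on $[0,\log2]$ is positive for $\omega=0$ and negative for large $\omega$. Choose $\omega$ so that the minimum is zero, attained at some $t_0>0$.

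For an integer $k\ge1$, the list $(1,e^{(-1\pm\ii\omega)t_0/k})$ has $\mu_j=f(jt_0/k)\ge0$ and $\mu_k=0$. Its gap is $\gamma=1-e^{-t_0/k}\ge t_0/(2k)$.

By the quantum Wielandt inequality \cite{SPWC}, the products of $j$ Kraus operators of a primitive channel span all matrices whenever $j\ge d^4$. One of them then has nonzero trace, so $\Tr\E^j>0$ by (\ref{kraus}). Therefore $d^4>k\ge t_0/(2\gamma)$.
\end{proof}

The map of \cite{KM} respects the product of any two matrices. One may ask whether the channels of Corollary \ref{C1} can be chosen to do the same. They cannot, even if linearity is dropped and only the spectra of products are compared.

\begin{theorem}\label{T3}
There is an absolute constant $\gamma_0>0$ with the following property. Let $n\ge6$, and assign a $d$-dimensional channel $\E_Q$ to each entrywise positive $n\times n$ stochastic matrix $Q$ with gap $\gamma_0$. If $\E_Q\E_{Q'}$ and $QQ'$ always have the same nonzero spectrum, then $d\ge n-4$.
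\end{theorem}

\begin{proof}
Let $R$ be the four-state chain with the moves $1\to2\to3$ and $4\to1$, in which state $3$ goes to $1$ or $4$ with equal probability. Its cycles have lengths three and four. So $R$ has some gap $\gamma_0$, and $\tr R^2=0$.

For distinct $i,j>4$, let $Q_{ij}$ act as $R$ on the first four states, send $j$ to $i$, and send all remaining states to $1$. It has the same nonzero spectrum as $R$, and
\[
\tr(Q_{ij}Q_{i'j'})=\delta_{ij'}\delta_{ji'} .
\]
Mixing $Q_{ij}$ with the uniform stochastic matrix makes it positive and keeps the gap. Let the mixing weight tend to zero. By compactness of the set of channels, we obtain channels $\E_{ij}$ with $\Tr(\E_{ij}\E_{i'j'})=\delta_{ij'}\delta_{ji'}$.

By (\ref{kraus}), there are Kraus operators $A_{ij}$ of $\E_{ij}$ and $B_{ij}$ of $\E_{ji}$ with $\tr A_{ij}B_{ij}\ne0$. The same formula gives $\tr A_{ij}B_{i'j'}=0$ whenever $(i',j')\ne(i,j)$. The $A_{ij}$ are therefore linearly independent. Hence $d^2\ge(n-4)(n-5)>(n-5)^2$.
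\end{proof}

The diagonal embedding preserves all products with $d=n$, so Theorem \ref{T3} is sharp up to the additive constant. In particular, for $d\ge3$ no map on this class can send $d^2$ classical states to $d$ quantum levels and preserve the spectra of all products.

To conclude, the quadratic relation between classical and quantum dimension proposed in \cite{KM} holds for the nonzero spectrum of every process with a fixed gap, up to a constant factor. It disappears once different processes have to be composed. For primitive channels, nonnegativity of the moments is the only constraint beyond the gap itself. We have not tried to make the constant $C$ small, and the channels we construct need not be unital. The best power of $1/\gamma$ in Theorem \ref{T1} lies between $1/4$ and $3$ and remains to be found. We also leave open the corresponding problems for spectra with several eigenvalues on the unit circle and for generators in continuous time.

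\end{document}
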